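\documentclass[prd,aps,a4paper,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Resummed Tails in Effective-One-Body Waveform Models for Spin-aligned Binary Black Holes along Orbits of Arbitrary Eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective-one-body (EOB) waveform models resum the leading gravitational wave tails to all post-Newtonian orders, but their prescription is exact only for circular orbits. Eccentric models, from SEOBNRE to SEOBNRv6EHM, either keep the circular tail factor or correct it with a truncated series in the eccentricity. In this paper we remove this restriction. We show that the resummed tail factor is a differential operator times a positive superposition of relaxation processes, and we replace the superposition by finitely many explicit first-order equations. With ten equations per mode, the fitting factor against the exactly resummed waveform of the same trajectory is proved to exceed 99.999\% in the band $E|\omega|\le1$, where $E$ is the total energy. The bound holds for every eccentricity, mass ratio, spin and noise curve, and it covers captures and scattering orbits. A relative error $\epsilon$ takes $[1+o(1)]\ln^2(1/\epsilon)/2\pi^2$ equations, which is optimal. The same variables give a local radiation reaction force that balances the energy and angular momentum fluxes of the waveform exactly. Our results are analytical and concern the tail sector. We make no comparison with numerical relativity.
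\end{abstract}

\maketitle

\section{Introduction}
Ground-based detectors have observed several hundred compact binary coalescences, and the orbital eccentricity of these sources carries information on how they formed. Measuring it by matched filtering requires gravitational wave (GW) templates that remain accurate far from circular motion. Many such templates are built in the effective-one-body (EOB) framework \cite{BD99}, which combines resummed post-Newtonian (PN) results with numerical relativity (NR).

Cao and Han constructed the eccentric model SEOBNRE \cite{CaoHan}. Liu, Cao and Shao tested it on 278 NR waveforms \cite{LCS}. They found fitting factors above 99\% for moderate spins and for eccentricities $e_0<0.55$ at the reference frequency $Mf_0=0.002$. Later models include the eccentric versions of TEOBResumS \cite{CN20} and SEOBNRv5EHM \cite{v5}. The most accurate EOB model for planar orbits at present is SEOBNRv6EHM \cite{v6}. Its median mismatch against 319 eccentric NR waveforms is about 0.02\%, and its mismatches stay below or near 2\% for eccentricities up to about 0.9.

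One ingredient of all these models is still tied to circular motion. The waves scatter off the curvature produced by the total mass. This creates tails, which enter at 1.5PN order and depend on the whole past of the source \cite{BD92}. Their leading terms can be summed for each frequency \cite{AF97}, and the result is the EOB tail factor \cite{DN07,DIN}. Subleading terms have recently been summed as well, again in the frequency domain \cite{ILPZ,CSZ}. A mode of a circular binary has one frequency, so the factor simply multiplies it. A mode of an eccentric binary has many.

Eccentric corrections to the tails have therefore been added at fixed PN order, as series that usually stop at the sixth power of the eccentricity \cite{HB17,KBSV,HK23,v5}. SEOBNRv6EHM, which also covers unbound orbits, keeps the quasi-circular tail factor and ends its eccentric corrections at 1PN order, just before the tails begin \cite{v6}. Large eccentricities can be treated by Fourier sums and their asymptotics \cite{ABIQ,LY17,LC26}. Those methods work at fixed PN order and assume a quasi-periodic orbit.

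Here we bring the all-orders tail factor into the time domain without any assumption on the orbit. We obtain a small system of ordinary differential equations with a proven fitting factor. We show that its size is asymptotically the smallest possible, and we derive a matching radiation reaction force. In contrast to the validity domains found in Refs.~\cite{LCS,v6}, our guarantee has no limit in eccentricity or spin. It is narrower in another respect, since it controls the treatment of the tails and not the total difference between a model and NR.

We borrow several ideas. Replacing a memory kernel by a sum of exponentials is standard for radiation boundary conditions \cite{AGH}. The closest work of this kind compresses Regge--Wheeler--Zerilli kernels numerically \cite{Lau,BFL}. Our finite system is a rational interpolant of a Stieltjes function, written with Loewner matrices \cite{MA07}. Error bounds for such interpolants in terms of Blaschke products have a long history, for which see Ref.~\cite{BBL}. The optimality proof adapts Newman's argument \cite{Newman} and uses tapered nodes as in Ref.~\cite{TNW}.

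We set $G=c=1$ and scale the distance out of the modes $h_{\ell m}$. The total mass is $M$. The total energy $E$ that scatters the waves is held constant, as in the PN tail integrals. We write $e_0$ for the eccentricity and $e$ for Euler's number. A dot is a time derivative and a star is a complex conjugate.

Section~\ref{sec2} defines the reference waveform and the fitting factor. In Sec.~\ref{sec3} we construct the local tail model and prove its accuracy. Section~\ref{sec4} gives the radiation reaction force, and Sec.~\ref{sec5} is a summary. The optimality proof is in the Appendix.

\section{Comparison setup}\label{sec2}
Our Fourier convention is $h(t)=\int\tilde h(\omega)e^{-i\omega t}d\omega/2\pi$. The resummed leading tails multiply each Fourier component of a mode by \cite{AF97,DN07,DIN}
\begin{align}
T_\ell(\omega)=\frac{\Gamma(\ell+1-2iE\omega)}{\ell!}\,
e^{\pi E|\omega|+2iE\omega\ln(2|\omega|r_0)},\label{T}
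\end{align}
where $r_0$ is a constant length. We define
\begin{align}
z=-2iE\omega,\qquad \kappa=2E|\omega|,\qquad D=2E\frac{d}{dt},
\end{align}
so that $D$ acts as multiplication by $z$. With the principal branch of $z^{-z}$, Eq.~(\ref{T}) becomes
\begin{align}
T_\ell&=P_\ell(z)\,B(z)\,e^{-z[1+\ln(r_0/E)]},\label{split}\\
P_\ell(z)&=\prod_{k=1}^{\ell}\Big(1+\frac zk\Big),\qquad
B(z)=\Gamma(1+z)\,e^{z}z^{-z}.
\end{align}
The exponential in Eq.~(\ref{split}) is a constant time shift common to all modes, and we drop it. The factor $P_\ell(D)$ is a differential operator. All dependence on the past is thus contained in one function $B$, which is the same for every mode.

Let $h^0_{\ell m}(t)$ be a mode without its tail factor, evaluated on any trajectory. Our reference waveform $h_{\ell m}$ is defined by
\begin{align}
F_{\ell m}=P_\ell(D)h^0_{\ell m},\qquad
\tilde h_{\ell m}=B(z)\tilde F_{\ell m}.\label{ref}
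\end{align}
We call it the exactly resummed waveform, and we often omit the indices. For any weight $\varpi(\omega)\ge0$ we set
\begin{align}
\langle h_1|h_2\rangle&=\re\int\tilde h_1\tilde h_2^*\,\varpi\,d\omega,\\
{\rm FF}&=\frac{\langle h_1|h_2\rangle}{\|h_1\|\,\|h_2\|},\qquad
\|h\|^2=\langle h|h\rangle .
\end{align}
The weight may be uniform on a band, as in Ref.~\cite{LCS}, or it may be an inverse noise spectrum. Maximizing over time, phase or $e_0$ can only raise FF, so our lower bounds also apply to the maximized quantity. We assume only that $F$ is bounded and that $0<\|h\|<\infty$. For $\epsilon<1$ we have
\begin{align}
\|h_1-h\|\le\epsilon\|h\|\quad\Longrightarrow\quad{\rm FF}\ge\sqrt{1-\epsilon^2},\label{angle}
\end{align}
because the angle between $h_1$ and $h$ is then acute and its sine is at most $\epsilon$.

A short calculation shows what is lost if Eq.~(\ref{T}) is evaluated at the instantaneous frequency instead. Take a Keplerian orbit with mean motion $n$ and mean anomaly $l$. To first order in $e_0$, we have $\dot\phi=n(1+2e_0\cos l)$ and
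\begin{align}
h^0_{22}\propto\frac{d^2}{dt^2}\big(r^2e^{-2i\phi}\big)
\propto e^{-2il}+\tfrac94e_0e^{-3il}-\tfrac34e_0e^{-il}.
\end{align}
At 1.5PN order $\re T_2=1+\pi E|\omega|$. The true ratio of the moduli of the two sidebands is therefore $3(1+2\pi En)$. Multiplication by $T_2(2\dot\phi)$ instead gives the sidebands the moduli $e_0(\frac94+2\pi En)$ and $e_0(\frac34-2\pi En)$, relative to the central line. Their ratio is $3(1+\frac{32}{9}\pi En)$. The tail correction to this ratio is thus too large by a factor $16/9$. The ratio does not depend on $e_0$, time or phase, so fitting these parameters cannot repair it.

\section{Validating a local tail model against the resummed waveform}\label{sec3}

\subsection{Exact time-domain form}
\begin{theorem}\label{th1}
Let $w(x)=1/B(x)=x^xe^{-x}/\Gamma(1+x)$, and define on $x>0$ the positive measure
\begin{align}
d\mu(x)=w(x)\Big[1+\sum_{n=1}^\infty\delta(x-n)\Big]dx .
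\end{align}
Then for all $z\notin(-\infty,0]$,
\begin{align}
B(z)=1+\int\frac{z}{z+x}\,d\mu(x).\label{rep}
\end{align}
\end{theorem}

\pf Put $S(z)=[B(z)-1]/z$. This function is analytic off the negative axis, obeys $S(z^*)=S(z)^*$, and is $O(\ln z)$ at the origin. For $\im z>0$ we have $\ln(-z)=\ln z-i\pi$, so the reflection formula for $\Gamma$ gives
\begin{align}
B(z)B(-z)=\frac{\pi z\,e^{-i\pi z}}{\sin\pi z}=\frac{2\pi iz}{e^{2\pi iz}-1}.\label{refl}
\end{align}
Stirling's formula gives $B(z)\sim\sqrt{2\pi z}$ for $\re z\ge0$. On the circles $|z|=n+\frac12$ the last denominator in Eq.~(\ref{refl}) is bounded away from zero. Hence $S=O(|z|^{-1/2})$ on the whole of these circles.

On the upper side of the cut, Eq.~(\ref{refl}) gives
\begin{align}
B(-x+i0)=\pi x\,w(x)\,(\cot\pi x+i).
\end{align}
Thus $S(-x+i0)-S(-x-i0)=-2\pi i\,w(x)$. Equation~(\ref{refl}) also shows that, from either side, $S$ has a simple pole at $z=-n$ with residue $w(n)$.

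Now apply Cauchy's formula to $S$ on the disc of radius $n+\frac12$, slit along the negative axis and indented at the nonpositive integers. The outer circle contributes nothing as $n\to\infty$, and neither does the indentation at the origin as it shrinks. The two sides of the cut give $\int w\,dx/(z+x)$. The two half circles at $-n$ together give $w(n)/(z+n)$. Therefore $S(z)=\int d\mu/(z+x)$. \epf

Stieltjes representations of related combinations of gamma functions are known \cite{Berg}, and we claim no priority for Eq.~(\ref{rep}) as a gamma function identity. Its use here is that it turns Eq.~(\ref{ref}) into the causal formula
\begin{align}
h(t)&=F(t)+\int_0^\infty{\cal K}(\tau)\dot F(t-\tau)\,d\tau,\\
{\cal K}(\tau)&=\int e^{-x\tau/2E}d\mu(x).
\end{align}
Since $w(0)=1$, the kernel approaches $2E/\tau$ for $\tau\gg E$. This is the usual logarithmic tail kernel \cite{BD92} after one integration by parts. For $\tau\ll E$ the kernel behaves as $2\sqrt{E/\tau}$, which is integrable.

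We note three facts for later use. Equation~(\ref{rep}) shows that $B$ increases from 1 on the positive axis, so $w$ decreases. Together with Stirling's inequality this gives
\begin{align}
w(x)\le\min\{1,(2\pi x)^{-1/2}\}.\label{wbound}
\end{align}
On the imaginary axis $\re(B-1)\ge0$, so that
\begin{align}
|B|\ge\max\{1,|B-1|\}.\label{Bbound}
\end{align}

\subsection{Finitely many relaxation equations}
Choose distinct positive numbers $y_1,\dots,y_N$, which we call nodes. Define
\begin{align}
v_j&=S(y_j),\qquad
{\sf G}_{jk}=-\frac{S(y_j)-S(y_k)}{y_j-y_k},\nonumber\\
{\sf K}_{jk}&=\frac{B(y_j)-B(y_k)}{y_j-y_k}.\label{GK}
\end{align}
The diagonal entries are the corresponding derivatives. They follow from $B'(y)=B(y)[\psi(1+y)-\ln y]$, where $\psi$ is the digamma function. With $u_j(x)=1/(x+y_j)$, Theorem~\ref{th1} gives
\begin{align}
v_j&=\int u_j\,d\mu,\qquad {\sf G}_{jk}=\int u_ju_k\,d\mu,\nonumber\\
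{\sf K}_{jk}&=\int x\,u_ju_k\,d\mu .\label{gram}
\end{align}
Both matrices are therefore positive definite. Solve ${\sf K}\bm c_j=x_j{\sf G}\bm c_j$ with $\bm c_j^T{\sf G}\bm c_k=\delta_{jk}$, and put $a_j=(\bm v^T\bm c_j)^2$. The numbers $x_j>0$ and $a_j\ge0$ do not depend on the binary or on the mode. They are computed once, preferably in extended precision because ${\sf G}$ is ill conditioned.

The local tail model is
\begin{align}
2E\dot f_j&=x_j(F-f_j),\qquad j=1,\dots,N,\label{ode}\\
h^{(N)}&=F+\sum_{j=1}^Na_j(F-f_j),\label{out}
\end{align}
where $f_j$ is the retarded solution. Equation~(\ref{ode}) is linear, so its fast components can be advanced by exponential time stepping. If the integration starts at a finite time, an error in the initial value of $f_j$ decays as $e^{-x_jt/2E}$. In the frequency domain $\tilde h^{(N)}=B_N\tilde F$, where
\begin{align}
B_N(z)&=1+zS_N(z),\\
S_N(z)&=\sum_j\frac{a_j}{z+x_j}=\bm v^T(z{\sf G}+{\sf K})^{-1}\bm v .
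\end{align}

To state the error we define
\begin{align}
g(s)&=\frac{1+s-\sqrt{2s}}{1+s+\sqrt{2s}},\qquad b(\kappa)=\prod_{j=1}^Ng(\kappa/y_j),\\
\Theta(\kappa)&=\min\Big\{1,\frac{4b}{(1-b)^2}\Big\},\\
A(\kappa)&=\sqrt2\,\kappa\,[\arsinh(1/\kappa)+1.85].
\end{align}
The function $g(s)=g(1/s)$ is less than 1 and increases with $|\ln s|$. The function $A$ increases with $\kappa$.

\begin{theorem}\label{th2}
For any nodes and every $z=\pm i\kappa$ with $\kappa>0$,
\begin{align}
|B_N-B|\le\Theta(\kappa)\min\{2|B-1|,\,A(\kappa)\}.\label{abs}
\end{align}
Consequently
\begin{align}
|B_N/B-1|\le\Theta(\kappa)\min\{2,A(\kappa)\}.\label{rel}
\end{align}
\end{theorem}

\pf By conjugation we may take $z=i\kappa$. Let $V$ be the complex span of the $u_j$. Introduce the symmetric bilinear form and the norm
\begin{align}
[u,u']=\int(x+z)uu'\,d\mu,\quad \|u\|_z^2=\int|x+z||u|^2d\mu .
\end{align}
By Eq.~(\ref{wbound}) they are finite for bounded functions that are $O(1/x)$. They satisfy $|[u,u']|\le\|u\|_z\|u'\|_z$.

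Let $U=1/(x+z)$. Let $U_N\in V$ have the coefficient vector $(z{\sf G}+{\sf K})^{-1}\bm v$, and put $\Delta=U-U_N$. Equation~(\ref{gram}) gives $[\Delta,u]=0$ for all $u\in V$. Hence, for any $u\in V$,
\begin{align}
S-S_N=\int\Delta\,d\mu=[\Delta,U]=[\Delta,U-u].\label{gal}
\end{align}
Next, $\re[e^{-i\pi/4}(x+z)]=(x+\kappa)/\sqrt2\ge|x+z|/\sqrt2$. Since $V$ is closed under conjugation, it follows that
\begin{align}
\|\Delta\|_z^2\le\sqrt2\,\big|[\Delta,\Delta^*]\big|=\sqrt2\,\big|[\Delta,(U-u)^*]\big|.
\end{align}
Thus $\|\Delta\|_z\le\sqrt2\|U-u\|_z$, and Eq.~(\ref{gal}) yields
\begin{align}
|S-S_N|\le\sqrt2\,\|U-u\|_z^2 .\label{cea}
\end{align}

It remains to choose $u$. Set
\begin{align}
\beta(\zeta)=\prod_j\frac{\sqrt{y_j}-\zeta}{\sqrt{y_j}+\zeta},\quad
\rho(x)=\frac{\beta(i\sqrt x)+\beta(-i\sqrt x)}2 .
\end{align}
The function $\rho$ is a polynomial in $x$ of degree at most $N$, divided by $\prod_j(x+y_j)$. It obeys $|\rho|\le1$ for $x\ge0$. Also $\beta(-\zeta)=1/\beta(\zeta)$ and $|\beta(\sqrt z)|^2=b$, so $|\rho(-z)|\ge(1-b)/(2\sqrt b)$. The function
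\begin{align}
u(x)=\frac{1-\rho(x)/\rho(-z)}{x+z}
\end{align}
has no pole at $x=-z$ and vanishes at infinity, so it lies in $V$. We use the better of this choice and $u=0$ in Eq.~(\ref{cea}). The result is
\begin{align}
|B-B_N|\le\sqrt2\,\Theta\,I,\qquad I=\int\frac{\kappa\,d\mu}{\sqrt{x^2+\kappa^2}} .
\end{align}

We bound $I$ in two ways. First,
\begin{align}
I&\le\int\frac{\kappa(x+\kappa)}{x^2+\kappa^2}\,d\mu\nonumber\\
&=\re(B-1)+\im(B-1)\le\sqrt2\,|B-1|.
\end{align}
Second, we split the integral at $x=1$ and use Eq.~(\ref{wbound}):
\begin{align}
\frac I\kappa\le\arsinh\frac1\kappa+\frac{2+\sum_{n\ge1}n^{-3/2}}{\sqrt{2\pi}} .
\end{align}
The last term is less than $1.85$. This proves Eq.~(\ref{abs}), and Eq.~(\ref{rel}) follows from Eq.~(\ref{Bbound}). \epf

\subsection{The ten-equation case}
\begin{theorem}\label{th3}
Take $N=10$ and $y_j=2^{2-j}$. Then $|B_N/B-1|\le\epsilon_{10}=4.3\times10^{-3}$ whenever $E|\omega|\le1$. For every source $F$ and every weight supported in this band, the fitting factor between $h^{(10)}$ and $h$ satisfies
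\begin{align}
{\rm FF}>1-10^{-5}.
\end{align}
For a general weight, suppose that a fraction $\sigma<1/5$ of $\|h\|^2$ lies outside the band. Then ${\rm FF}\ge(1-\epsilon_{10}^2-4\sigma)^{1/2}$.
\end{theorem}

\pf Write $g_k=g(2^k)$. For $k=1,\dots,11$ these numbers are at most
\begin{gather*}
0.200,\ 0.278,\ 0.385,\ 0.501,\ 0.610,\ 0.704,\\
0.780,\ 0.839,\ 0.883,\ 0.916,\ 0.940 .
\end{gather*}
The band is $\kappa\le2$. First let $2^{-8}\le\kappa\le2$. For each $k=1,\dots,9$, the point $\kappa$ lies within a block of $k+1$ consecutive nodes. Its $(k+1)$th nearest node is therefore at most $k$ octaves away, and its nearest node is at most one octave away. Hence
\begin{align}
b\le g_1\prod_{k=1}^9g_k<5.33\times10^{-4},\qquad 2\Theta<4.3\times10^{-3}.
\end{align}

Next let $2^{-9-n}\le\kappa\le2^{-8-n}$ with $n=0,1,2,3$. Keeping only the eight smallest nodes gives $b\le\prod_{k=n+1}^{n+8}g_k$. Also $A(\kappa)\le A(2^{-8-n})$. For $\kappa\le2^{-12}$ we use $\Theta\le1$. Table~\ref{tab} lists the resulting bounds on $\Theta A$, and all are below $\epsilon_{10}$. At $\kappa=0$ both factors equal 1.

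Outside the band, Eq.~(\ref{rel}) bounds the relative error by 2. Thus $\|h^{(10)}-h\|^2\le(\epsilon_{10}^2+4\sigma)\|h\|^2$, and Eq.~(\ref{angle}) completes the proof. \epf

\begin{table}
\caption{Upper bounds used in the proof of Theorem~\ref{th3} for frequencies below the smallest node.}\label{tab}
\begin{tabular}{c|c|c|c|c}
\hline
range of $\kappa$ & $b$ & $\Theta$ & $A$ & $\Theta A$\\
\hline
$[2^{-9},2^{-8}]$ & 0.0031 & 0.013 & 0.045 & 0.0006\\
$[2^{-10},2^{-9}]$ & 0.014 & 0.058 & 0.025 & 0.0015\\
$[2^{-11},2^{-10}]$ & 0.044 & 0.193 & 0.014 & 0.0028\\
$[2^{-12},2^{-11}]$ & 0.108 & 0.543 & 0.0071 & 0.0039\\
$(0,2^{-12}]$ & 1 & 1 & 0.0038 & 0.0038\\
\hline
\end{tabular}
\end{table}

No property of the orbit entered the proof. The band reaches zero frequency, so arbitrarily long inspirals and unbound orbits are included. Its upper end is twice the orbital frequency at the horizon of an extremal Kerr black hole of mass $E$. Both $B$ and $B_N$ have real kernels that are the same for all modes. The theorem therefore applies also to the strain summed over modes, for any fixed orientation of source and detector.

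By Eq.~(\ref{abs}), the tail correction $B-1$ itself is reproduced to 0.43\% for $2^{-8}\le\kappa\le2$. This range contains the GW frequencies $3.2\times10^{-4}\le Ef\le0.15$, and it begins well below the reference frequency of Ref.~\cite{LCS}.

\subsection{The case of general accuracy}
Any real, linear, time-invariant system with $N$ state variables has a real rational transfer function with at most $N$ poles. Our construction attains the best convergence exponent in this whole class.

\begin{theorem}\label{th4}
Fix a band $\kappa\le Z$. There are constants $c_\pm>0$, depending only on $Z$, such that the following holds for all $N\ge1$. The nodes
\begin{align}
y_j=ZN\exp\big[-\pi(\sqrt{2N}-\sqrt{2j})\big]\label{taper}
\end{align}
give
\begin{align}
\max_{\kappa\le Z}|B_N/B-1|\le c_+N^{3/2}e^{-\pi\sqrt{2N}}.\label{upper}
\end{align}
Every real rational function $R$ with at most $N$ poles, counted with multiplicity and including infinity, satisfies
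\begin{align}
\sup_{\kappa\le Z}|R/B-1|\ge c_-e^{-\pi\sqrt{2N}}.\label{lower}
\end{align}
\end{theorem}

The proof is in the Appendix. It follows that the least number of equations giving a relative error $\epsilon$ is
\begin{align}
N=\frac{1+o(1)}{2\pi^2}\ln^2\frac1\epsilon\qquad(\epsilon\to0).
\end{align}

\subsection{Subleading tails}
The same equations generate the subleading logarithms. Put $C=B-1$. For small $z$, the definition of $B$ gives
\begin{align}
z\ln z=z+\ln\Gamma(1+z)-\ln(1+C).\label{zlog}
\end{align}
A power series in $z$ and $z\ln z$ is therefore also a power series in $z$ and $C$. Each power of $z$ is a time derivative. Each power of $C$ is one pass through Eq.~(\ref{ode}), with output $h^{(N)}-F$. By Eq.~(\ref{abs}), replacing $C^k$ by $(B_N-1)^k$ causes a relative error of at most $(1+2\Theta)^k-1$.

This applies to the improved tail factor of Ref.~\cite{ILPZ}, with its length scale held constant. That factor equals $z^{-z+\hat\nu-\ell}$ times a function analytic at $z=0$, where the anomalous dimension $\hat\nu-\ell$ is a polynomial that starts at order $z^2$. By Eq.~(\ref{zlog}) it is an analytic function times $(1+C)^{1-(\hat\nu-\ell)/z}$. Every finite order of it can thus be applied to an arbitrary orbit.

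As an example we treat the 3PN tail-of-tail. Let $M_{ij}$ be the canonical mass quadrupole and put $L_\tau=\ln(\tau/2r_1)$, with $r_1$ a constant length. The linear and tail terms of the radiative quadrupole are \cite{B98}
\begin{align}
U_{ij}={}&M^{(2)}_{ij}+2E\int_0^\infty\! M^{(4)}_{ij}(t-\tau)\Big[L_\tau+\frac{11}{12}\Big]d\tau\nonumber\\
&+2E^2\int_0^\infty\! M^{(5)}_{ij}(t-\tau)\nonumber\\
&\qquad\times\Big[L_\tau^2+\frac{57}{70}L_\tau+\frac{124627}{44100}\Big]d\tau .
\end{align}
Let $L_z=\ln(zr_1/E)+\gamma_E$, where $\gamma_E$ is Euler's constant. A Laplace transform shows that $M^{(2)}_{ij}$ is multiplied by
\begin{align}
1+z\Big(\frac{11}{12}-L_z\Big)
+\frac{z^2}2\Big(L_z^2+\frac{\pi^2}6-\frac{57}{70}L_z+\frac{124627}{44100}\Big).
\end{align}
For $r_0=r_1e^{7/12}$, Eq.~(\ref{T}) gives
\begin{align}
\ln T_2=z\Big(\frac{11}{12}-L_z\Big)+\frac{z^2}2\Big(\frac{\pi^2}6-\frac54\Big)+O(z^3).
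\end{align}
Through order $z^2$, the multiplier exceeds $T_2$ by $z^2(\frac{107}{210}L_z+\frac{190261}{117600})$. Equation~(\ref{zlog}) gives $z^2(\ln z+\gamma_E)=z^2-zC$ to the same order. Up to the constant time shift, the tail-of-tail is thus included by adding
\begin{align}
&-\frac{107}{210}D\big(h^{(N)}-F\big)\nonumber\\
&\qquad+\Big[\frac{107}{210}\Big(1+\ln\frac{r_1}E\Big)+\frac{190261}{117600}\Big]D^2F
\end{align}
to Eq.~(\ref{out}), with $F=P_2(D)M^{(2)}_{ij}$. This needs no further variables and no expansion in the eccentricity.

\section{Radiation reaction balanced by the local tail model}\label{sec4}
Tails also change the rate of the inspiral. An EOB radiation reaction force should reproduce the fluxes
\begin{align}
\Phi_E&=\frac1{16\pi}\sum_{\ell m}\big|\dot h^{(N)}_{\ell m}\big|^2,\nonumber\\
\Phi_J&=-\frac1{16\pi}\sum_{\ell m}m\im\big(h^{(N)*}_{\ell m}\dot h^{(N)}_{\ell m}\big)\label{flux}
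\end{align}
up to total derivatives, known as Schott terms \cite{BiniD}. For generic orbits this condition is usually solved order by order \cite{BiniD,v5,v6}. With the variables $f_j$ it can be solved exactly.

Let $H$ be a smooth spin-aligned Hamiltonian on the phase space $\xi=(r,\phi,p_r,p_\phi)$, independent of $\phi$. Let $F_{\ell m}(\xi)\propto e^{-im\phi}$ be finitely many smooth functions. They can be obtained from Eq.~(\ref{ref}) by evaluating $D$ with the Poisson bracket of $H$, which changes the modes only at relative 4PN order. For each mode define
\begin{align}
Y&=F+2\sum_ja_jB_N(x_j)(F-f_j),\label{Y}\\
\Lambda_{jk}&=\frac{2E\,a_ja_k}{x_j+x_k}.
\end{align}
With $r^i=(r,\phi)$, we take the equations of motion
\begin{align}
\dot r^i&=\frac{\partial H}{\partial p_i}+\frac1{16\pi}\sum_{\ell m}\re\Big(\frac{\partial F^*_{\ell m}}{\partial p_i}\dot Y_{\ell m}\Big),\nonumber\\
\dot p_i&=-\frac{\partial H}{\partial r^i}-\frac1{16\pi}\sum_{\ell m}\re\Big(\frac{\partial F^*_{\ell m}}{\partial r^i}\dot Y_{\ell m}\Big).\label{eom}
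\end{align}
For $N=0$ and Newtonian quadrupole modes, they are the equations generated by Sch\"afer's 2.5PN Hamiltonian \cite{Schaefer}, on which this form is modeled.

\begin{theorem}\label{th5}
Equations~(\ref{ode}) and (\ref{eom}) define a smooth first-order system for $(\xi,f_j)$. Along every solution,
\begin{align}
\frac d{dt}(H+E_S)=-\Phi_E,\qquad\frac d{dt}(p_\phi+J_S)=-\Phi_J,\label{bal}
\end{align}
where
\begin{align}
E_S&=\frac1{16\pi}\sum_{\ell m}\sum_{jk}\Lambda_{jk}\dot f_j^*\dot f_k\ \ge0,\\
J_S&=-\frac1{16\pi}\sum_{\ell m}m\im\Big[\frac12F^*Y+\sum_{jk}\Lambda_{jk}f_j^*\dot f_k\Big].
\end{align}
\end{theorem}

\pf Equation~(\ref{ode}) gives $\dot f_j$ as a function of the state. Then $\dot Y$ is affine in $\dot\xi$, and Eq.~(\ref{eom}) equates $(1-{\sf J}{\sf M})\dot\xi$ to a function of the state. Here ${\sf J}$ is the symplectic matrix, and ${\sf M}$ is a positive multiple of $\sum_{\ell m}\re(\nabla F^*\nabla F^T)$. The matrix ${\sf M}$ is symmetric and positive semidefinite. If $\bm u={\sf JM}\bm u$, then $\bm u^T{\sf M}\bm u=0$ because ${\sf J}$ is antisymmetric. Hence ${\sf M}\bm u=0$, and so $\bm u=0$. The system can therefore always be solved for $\dot\xi$.

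Put $d_j=F-f_j$, so that $Df_j=x_jd_j$. Inserting $B_N(x_j)=1+\sum_ka_kx_j/(x_j+x_k)$ in Eq.~(\ref{Y}) gives
\begin{align}
FY-(h^{(N)})^2
&=\sum_{jk}a_ja_k\Big[F\,\frac{x_jd_j+x_kd_k}{x_j+x_k}-d_jd_k\Big]\nonumber\\
&=\sum_{jk}a_ja_k\frac{x_jd_jf_k+x_kd_kf_j}{x_j+x_k}\nonumber\\
&=\frac d{dt}\sum_{jk}\Lambda_{jk}f_jf_k .
\end{align}
By polarization, any two solutions $(F,f_j)$ and $(\hat F,\hat f_j)$ of Eq.~(\ref{ode}) satisfy
\begin{align}
\frac{F\hat Y+Y\hat F}2=h^{(N)}\hat h^{(N)}+\frac d{dt}\sum_{jk}\Lambda_{jk}f_j\hat f_k .\label{pol}
\end{align}
Conjugates and time derivatives of solutions are again solutions.

Equation~(\ref{eom}) gives $16\pi\dot H=-\sum_{\ell m}\re(\dot F^*\dot Y)$. The energy law is then Eq.~(\ref{pol}) for the inputs $\dot F^*$ and $\dot F$. The Schott energy is nonnegative, because
\begin{align}
\sum_{jk}\Lambda_{jk}\dot f^*_j\dot f_k=2E\int_0^\infty\Big|\sum_ja_j\dot f_je^{-x_js}\Big|^2ds .
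\end{align}

Since $\partial_\phi F^*=imF^*$, Eq.~(\ref{eom}) also gives $16\pi\dot p_\phi=\sum_{\ell m}m\im(F^*\dot Y)$. Take the imaginary part of Eq.~(\ref{pol}) for the inputs $F^*$ and $\dot F$, and use
\begin{align}
\im(Y^*\dot F)=\im(F^*\dot Y)-\frac d{dt}\im(F^*Y).
\end{align}
This yields the angular momentum law. \epf

The system uses no orbit average and no eccentricity parameter, and it is regular at turning points. By Eq.~(\ref{refl}), the exact enhancement of the spectral fluxes of $F$ is the Sommerfeld factor
\begin{align}
|B|^2=\frac{2\pi\kappa}{1-e^{-2\pi\kappa}}=1+\pi\kappa+\cdots .
\end{align}
For the $(2,2)$ mode of a circular orbit, the first correction is the familiar $4\pi E\dot\phi$. If $|B_N/B-1|\le\epsilon$ in a band, the fluxes (\ref{flux}) carry this enhancement at each frequency of the band with a relative error of at most $2\epsilon+\epsilon^2$. A flux error accumulates in the orbital phase. A long inspiral may therefore need a smaller $\epsilon$ in the force than in the waveform, and Theorem~\ref{th4} gives the cost.

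Balance laws do not fix the conservative part of a force. The transfer function from $F$ to $Y$ is
\begin{align}
1+2(B_N-1)+2\sum_ja_jS_N(x_j)\Big[z-\frac{z^2}{z+x_j}\Big].
\end{align}
Formally, at relative 1.5PN order, this is twice the waveform tail plus a local term. That is the structure of the 4PN tail force \cite{BD88}, which has a conservative part. A Hamiltonian that already contains 4PN terms must be matched again to avoid counting this part twice. We have not carried out that matching.

\section{Summary}\label{sec5}
We have extended the tail resummation of time-domain EOB models from circular orbits to arbitrary orbits. The hereditary part of the tail factor is the positive superposition (\ref{rep}), and its finite version is the system (\ref{ode})--(\ref{out}). Ten equations per mode guarantee a fitting factor above 99.999\% against the exactly resummed waveform in the band $E|\omega|\le1$. With more equations the error falls at the optimal root-exponential rate. The same variables give the 3PN quadrupole tail-of-tail and a force with exact balance laws. In the tail sector, this replaces both the circular approximation of Refs.~\cite{CaoHan,v6} and the eccentricity series of Refs.~\cite{KBSV,v5}.

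Our fitting factor should not be read as a fitting factor against NR, which is what Refs.~\cite{LCS,v6} report. That quantity also depends on the Hamiltonian, the source moments, the nonlinear memory and the merger and ringdown model. In particular, we have not addressed the spin hang-up limitation found in Ref.~\cite{LCS}. The force (\ref{eom}) is also in a different gauge from the usual EOB forces, so a model that adopts it must be calibrated again. How much the mismatch with NR then decreases has to be determined numerically.

\appendix
\section{The optimal number of relaxation equations}
Here we prove Theorem~\ref{th4}. Both parts use the integral
\begin{align}
\int_{-\infty}^\infty\ln\frac{\cosh u+\sin\alpha}{\cosh u-\sin\alpha}\,du=2\pi\alpha,\quad 0\le\alpha\le\frac\pi2 .\label{int}
\end{align}
Its left side vanishes at $\alpha=0$. For $\alpha<\pi/2$ its derivative is $\int2\cos\alpha\cosh u\,du/(\sinh^2u+\cos^2\alpha)=2\pi$. The endpoint follows by monotone convergence.

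\emph{Upper bound.} Let
\begin{align}
{\cal G}(u)=-\ln g(e^u)=\ln\frac{\cosh(u/2)+1/\sqrt2}{\cosh(u/2)-1/\sqrt2}.
\end{align}
This function is even and positive, decreases with $|u|$, and is $O(e^{-|u|/2})$. By Eq.~(\ref{int}) its integral is $\pi^2$. Put $L=\pi\sqrt{2N}$ and $s=L+\ln[\kappa/(ZN)]$. For the nodes (\ref{taper}),
\begin{align}
-\ln b=\sum_{j=1}^N{\cal G}(s-\pi\sqrt{2j}).
\end{align}
The summand is a unimodal function of real $j$, and its total decrease is at most ${\cal G}(0)$. The sum is therefore at least the integral over $0<j<N$ minus ${\cal G}(0)$. Substituting $u=\pi\sqrt{2j}$, we find
\begin{align}
-\ln b&\ge\frac1{\pi^2}\int_0^Lu\,{\cal G}(s-u)\,du-{\cal G}(0)\nonumber\\
&\ge s-{\cal G}(0)-\frac1{\pi^2}\int_L^\infty u\,{\cal G}(u-s)\,du .
\end{align}
The second step uses that the integral over the whole real line is $\pi^2s$, and that the part $u<0$ is negative.

For $\kappa\le Z$ we have $L-s\ge\ln N$. The last integral is then $O(LN^{-1/2})=O(1)$, so $b\le{\rm const}\times e^{-s}$. Since $\Theta\le\min\{1,6b\}$, we obtain
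\begin{align}
\Theta\le\min\{1,\kappa_*/\kappa\},\qquad\kappa_*={\rm const}\times ZNe^{-L}.
\end{align}
The function $A(\kappa)$ increases and $A(\kappa)/\kappa$ decreases. Hence $\Theta A\le A(\kappa_*)=O(N^{3/2}e^{-L})$. Equation~(\ref{rel}) now gives Eq.~(\ref{upper}).

\emph{Lower bound.} We may assume that $R$ has no pole on the segment $[-iZ,iZ]$. Let $\delta$ be the maximum of $|B-R|$ there. The map
\begin{align}
z(\zeta)=-X(\zeta),\qquad X(\zeta)=\frac{2Z\zeta}{1-\zeta^2},
\end{align}
sends the half plane $\re\zeta>0$ conformally onto the complement of the segment in the Riemann sphere. It sends the imaginary axis onto the segment, and the interval $(0,1)$ onto the negative real axis.

Let $\zeta_k$ be the poles of $R(z(\zeta))$ in this half plane. There are at most $N$ of them, and they are symmetric under conjugation. The product
\begin{align}
\Pi(\zeta)=\prod_k\frac{\zeta-\zeta_k}{\zeta+\zeta_k^*}
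\end{align}
has modulus 1 on the imaginary axis. On the positive axis it is real, with $\Pi^2\le1$. Put $\zeta_0=e^{-L}/2$, again with $L=\pi\sqrt{2N}$, and define
\begin{align}
\varphi(\zeta)&=\frac{\Pi(\zeta)^2}{(\zeta+\zeta_0)(\zeta+1)},\\
{\cal I}[f]&=\frac1{2\pi}\int_{-\infty}^\infty f(z(i\tau))\,\varphi(i\tau)\,d\tau .
\end{align}
Splitting the integral at $|\tau|=\zeta_0$ and $|\tau|=1$ gives
\begin{align}
|{\cal I}[B-R]|\le\frac\delta\pi\,(2+\ln2+L).\label{Iup}
\end{align}

Closing the contour to the right shows that ${\cal I}[1]={\cal I}[R]=0$. For $x=X(\zeta)$ with $0<\zeta<1$, it gives
\begin{align}
{\cal I}\Big[\frac z{z+x}\Big]=-\frac{X(\zeta)\varphi(\zeta)}{X'(\zeta)}\le0 .
\end{align}
We now insert Eq.~(\ref{rep}). The integrations may be exchanged, because $\int|z/(z+x)|\,d\mu$ is bounded on the segment. All contributions have the same sign, so we may discard the point masses of $\mu$ and part of the range. This gives
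\begin{align}
|{\cal I}[B-R]|&\ge\int_{\zeta_0}^{1/2}w(X)\,X\varphi\,d\zeta\nonumber\\
&\ge\frac{2Z}3\,w\Big(\frac{4Z}3\Big)\int_{\zeta_0}^{1/2}\Pi^2\,d\zeta .\label{Ilow}
\end{align}

By Eq.~(\ref{int}) with $\alpha=\pi/2-|\arg\zeta_k|$, each factor of $\Pi$ contributes at least $-\pi^2$ to $\int_0^\infty\ln\Pi^2\,d\zeta/\zeta$. The integrand is nonpositive, so its integral over $(\zeta_0,\frac12)$ is also at least $-\pi^2N$. This interval has length $L$ in the measure $d\zeta/\zeta$. Jensen's inequality applied to $\zeta\Pi^2$ then yields
\begin{align}
\int_{\zeta_0}^{1/2}\Pi^2d\zeta\ge\frac L2\exp\Big(-\frac{\pi^2N}L-\frac L2\Big)=\frac L2e^{-L}.
\end{align}
We combine this with Eqs.~(\ref{Iup}) and (\ref{Ilow}) and use $L>2+\ln2$. The result is $\delta\ge\frac\pi6Z\,w(4Z/3)\,e^{-L}$. Since $|B|$ is bounded on the segment, Eq.~(\ref{lower}) follows. \epf

\end{document}
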